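# Non-simple blow-up for the Chern–Simons–Higgs equation: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Zhang recently constructed solutions of the self-dual Chern–Simons–Higgs equation on a closed surface in which several cores collapse onto one vortex. We give a short proof of their existence theorem that treats all its cases together. The proof uses one contraction argument around a fixed invertible operator, one Wronskian and one virial identity. We also give short, independent proofs of their classification of clusters and of their mean-field existence theorem on the torus.

## 1. Introduction

On a closed connected surface $(M,g)$ consider
$$\Delta_g u+\varepsilon^{-2}F(u)=4\pi n\delta_p+4\pi\sum_{p'}n_{p'}\delta_{p'},\qquad F(t)=e^t(1-e^t).\tag{1}$$
The vortices $p,p'$ and their positive strengths are fixed, and $N=n+\sum n_{p'}$. Put $P(t)=e^t-\frac12e^{2t}$, so that $P'=F$. Let $G$ be the mean-zero Green function of $-\Delta_g$, and set
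$$u_0=-4\pi nG(\cdot,p)-4\pi\sum n_{p'}G(\cdot,p'),\qquad w_\varepsilon=u_\varepsilon-u_0-2\log\varepsilon,\qquad \mu_\varepsilon=\frac{F(u_\varepsilon)}{2\pi\varepsilon^2}dV .$$

We use the terminology of [LZ]. A *blow-up family* is a family of solutions in the concentrating alternative of [CK]. This means that $\limsup\sup_Mu_\varepsilon<0$, that $\mu_\varepsilon$ converges to a finite sum $\sum M_q\delta_q$ with $M_q\ge4$, and that $w_\varepsilon\to-\infty$ locally uniformly away from the points $q$.

Blow-up at $p$ is *simple* if $w_\varepsilon(x)+2(n+1)\log d_g(x,x_\varepsilon)\le C$ near $p$, where $x_\varepsilon$ maximizes $w_\varepsilon$ near $p$. It is of *mean-field type* if $\sup u_\varepsilon\to-\infty$ near $p$, and of *CS type* if this supremum stays bounded.

Take a conformal coordinate $x$ at $p$ with $g=e^\sigma|dx|^2$ and $\sigma=-\frac K2|x|^2+O(|x|^3)$, where $K$ is the Gaussian curvature at $p$. For numbers $S,m$ define
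$$R(x,y)=G(x,y)+\tfrac1{2\pi}\log|x-y|,\qquad H=\pi m(S+1)R(\cdot,0)-4\pi\sum n_{p'}G(\cdot,p').$$

### Known results

Li and Liu [LL] proved an energy identity at a vortex and asked whether blow-up there is always simple. Lee and Zhang answered this negatively. Their main existence theorem is the following.

**Theorem A** ([LZ, Theorem 1.7]). *Let the strengths be integers. Let $S\ge2$ be an integer, $m>4$, $m(S-1)=4n$ and $Sm=2N$. Assume one of the following.*

*(i) $S\ge3$ and $K<0$.*

*(ii) $S=2$, and $A_{\rm eff}=\nabla^2H-\frac{mK}4I+\frac4m\nabla H\otimes\nabla H-\frac2m|\nabla H|^2I$, evaluated at $0$, has a positive eigenvalue.*

*(iii) $M$ is a flat torus, $S\ge3$, and $H=H(0)+\operatorname{Re}(\gamma_Sx^S)+O(|x|^{S+1})$ in a Euclidean coordinate, with $\gamma_S\ne0$.*

*Then (1) has, for all small $\varepsilon$, solutions forming a non-simple blow-up family of CS type with $S$ cores at $p$, and $\varepsilon^{-2}F(u_\varepsilon)dV\rightharpoonup4\pi N\delta_p$.*

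Their introduction states two more theorems.

**Theorem B** ([LZ, Theorem 1.3 and §3]). *Suppose a blow-up family is non-simple at a vortex $p$ of strength $n>0$. Along a subsequence, its $S$ cores form asymptotically a regular polygon, have the same type, and have the same mass $m=4n/(S-1)$. Moreover $1\le S-1\le n$, $M_p=Sm$, and $2N-M_p\in\{0\}\cup[4,\infty)$.*

**Theorem C** ([LZ, Theorem 1.10]). *Place vortices of strength one at the four 2-torsion points of $\mathbb C/(\mathbb Z+i\mathbb Z)$. There is a smooth metric for which (1) has, for all small $\varepsilon$, solutions forming a non-simple blow-up family of mean-field type with two cores at $0$, and $\varepsilon^{-2}F(u_\varepsilon)dV\rightharpoonup16\pi\delta_0$.*

### What is new

The theorems are due to Lee and Zhang, whose proofs are the only ones I know of. The contribution here is simpler proofs. No result of [LZ] is assumed. For Theorem A, proved in §§2–5, there are three main changes.

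1. **The unknown is the flux density.** The problem becomes a regular perturbation of one invertible operator that does not depend on $\varepsilon$. This removes the mass-matched approximate solution, the blow-up proof of a linear estimate with logarithmic loss, and the comparison of matched and true masses [LZ, §§4.1–4.5].
2. **The Lagrange multipliers are placed inside the nonlinearity.** They fix the centres of mass exactly. The reduced gradient then has an exact formula, and no parameter derivative of the solution has to be estimated.
3. **Möbius coordinates and an exact virial identity decouple the reduced problem.** One computation and one topological argument cover (i)–(iii), including the borderline mass $m=6$.

Integrality is used only to get $m=2(N-2n)\ge6$. The proof therefore works for real strengths whenever $m\ge6$. In (iii) it needs flatness only near $p$.

Sections 6 and 7 prove Theorems B and C and are independent of §§2–5. The proof of B needs no classification of entire solutions and no sharp pointwise core estimate. The proof of C works for every lattice. Its metric is even, whereas that of [LZ] has no symmetry. I do not reprove their more general mean-field criterion [LZ, Theorem 7.1].

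Using the density as the unknown follows the spirit of vortex desingularization and gluing in fluid mechanics [DDMW, HW]. The scales in §3 are those found in [LZ].

Besides standard elliptic theory, ODE theory and Brouwer's theorems, we use two published results.

* **Radial solutions** ([SY], [CFL, Theorem 2.1]). For each $m>4$ there is a radial $U<0$ on $\mathbb R^2$ with $\Delta U+F(U)=0$ and $\int F(U)=2\pi m$.
* **Brezis–Merle** ([BM, Theorem 3], used only in §6). Let $-\Delta v_k=V_ke^{v_k}$ in a bounded planar domain, with $0\le V_k\le C$ and $\int e^{v_k}\le C$. Suppose the maximum of $v_k$ on some compact subset tends to $+\infty$. Then, along a subsequence, $V_ke^{v_k}$ converges to a finite nonempty sum of atoms, each of mass at least $4\pi$, and $v_k\to-\infty$ locally uniformly away from them.

We write $\langle z\rangle=1+|z|$ and $D=\partial_1-i\partial_2$. Thus $D\operatorname{Re}\phi=\phi'$ for holomorphic $\phi$.

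## 2. The profile

Fix $m\ge6$ and $U$ as above, and let $\mathcal Nh=-\frac1{2\pi}\log|\cdot|*h$. The function $-rU'$ increases from $0$ to $m$. Hence, for a constant $c_*$,
$$U=\mathcal NF(U)+c_*=-m\log r+c_*+o(1)\qquad(r\to\infty).$$
Integrating $(\frac12r^2U'^2+r^2P(U))'=2rP(U)$ gives
$$\frac1{2\pi}\int P(U)=\frac{m^2}4.\tag{2}$$
Let $\mathcal X$ be the space of continuous functions on $\mathbb R^2$ with norm $\sup\langle z\rangle^4|h|<\infty$.

**Lemma 1.** *Let $y$ be a nonzero solution, regular at $0$, of $y''+y'/r-l^2y/r^2+F'(U)y=0$, where $l\ge0$ is an integer.*

*(a) If $l=1$, then $y$ is a multiple of $U'$. Otherwise $y$ is unbounded.*

*(b) For $l=2$, a multiple $\Psi$ of $y$ satisfies $\Psi\sim r^2$ and $\Psi'\sim2r$ at infinity. As $L\to\infty$, the integral $I(L)=\int_0^Lr^3F'(U)\Psi\,dr$ has a positive limit if $m>6$, and $I(L)\sim e^{c_*}\log L$ if $m=6$.*

*(c) The following operator is an isomorphism of $\mathcal X\times\mathbb R\times\mathbb R^2$:*
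$$\mathcal A(h,c,\lambda)=\Big(h-F'(U)(\mathcal Nh+c+\lambda\cdot z),\ \tfrac1{2\pi}\textstyle\int h,\ \int zh\Big).$$

Parts (a) and (b) are known (see [CFL] and [LZ, §2.3]). We include the comparison arguments for completeness.

*Proof.* (a) The function $\psi=-U'>0$ solves the equation with $l=1$. For $l\ge2$, take $y>0$ near $0$. The identity
$$(r\psi^2(y/\psi)')'=(l^2-1)\psi y/r$$
shows that $y/\psi$ is positive and increasing, and that $r\psi^2(y/\psi)'\ge c>0$ for $r\ge1$. Since $\psi\sim m/r$, we get $y\ge c'r$ for large $r$.

Let $l=0$ and $y(0)=1$, and suppose $y$ is bounded. Then $ry'$ has a limit at infinity, which must be $0$. So $\Pi=ry'(rU'+\alpha)+r^2F(U)y$ vanishes at $0$ and at $\infty$ for each $\alpha$, and
$$\Pi'=rye^U\big[(2-\alpha)(1-e^U)+\alpha e^U\big].$$
Taking $\alpha=0$ shows that $y$ has a first zero $r_1$.

Now take $\alpha=-r_1U'(r_1)>0$, so that $\Pi(r_1)=0$. The bracket must vanish somewhere in $(0,r_1)$. Hence $\alpha>2$, and the bracket is decreasing in $r$ and negative for $r\ge r_1$. Let $r_2\le\infty$ be the next zero of $y$. Then $\Pi'>0$ on $(r_1,r_2)$, so $\Pi(r_2)>0$. This is impossible: $\Pi(\infty)=0$, and if $r_2<\infty$ then $y'(r_2)>0>r_2U'(r_2)+\alpha$.

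(b) Since $F'(U)\sim e^{c_*}r^{-m}$, the equation has a basis of solutions asymptotic to $r^{\pm2}$, together with their derivatives. With (a), this gives $\Psi$ and the case $m=6$. For $m>6$, use $(F(U))'=-\psi F'(U)$ to get $I(\infty)=\int_0^\infty F(U)(r^3\Psi/\psi)'dr>0$.

(c) We have $|\mathcal Nh|\le C\|h\|\log(2+|z|)$ and $|\nabla\mathcal Nh|\le C\|h\|$. By Arzelà–Ascoli, $\mathcal A$ is the identity plus a compact operator. It suffices to prove injectivity.

If $\mathcal A(h,c,\lambda)=0$, then $\phi=\mathcal Nh+c+\lambda\cdot z$ solves $-\Delta\phi=h=F'(U)\phi$. Since $\int h=0$, the function $\mathcal Nh$ is bounded. Applying (a) to each Fourier mode gives $\phi=e\cdot\nabla U$ for a vector $e$. Then $0=\int zh=-2\pi me$. So $\phi=0$, and $h,c,\lambda$ vanish. ∎

## 3. Reduction to the positions

### Scales and coordinates

Since $\Delta_xR=e^{\sigma(x)}/|M|$ and $m(S+1)=4(N-n)$, the function $H$ is harmonic near $0$. Write $H=H(0)+\operatorname{Re}\sum_{l\geq1}\gamma_lx^l$ and define
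$$(k,\gamma)=(2,0)\ \text{ in (i)},\qquad \Big(2,\ \gamma_2+\frac{\gamma_1^2}{4n}\Big)\ \text{ in (ii)},\qquad (S,\gamma_S)\ \text{ in (iii)}.$$
In all three cases the hypothesis says that
$$A(\theta):=\operatorname{Re}(\gamma e^{ik\theta})-\frac{mK}8\quad\text{is positive for some }\theta.\tag{3}$$
Indeed, in (ii) the quadratic form of $A_{\rm eff}$ at $e^{i\theta}$ is $2A(\theta)$.

Let $\Lambda=1$ if $m>6$ and $\Lambda=|\log\varepsilon|$ if $m=6$. Put
$$s=(\varepsilon^4\Lambda)^{1/(k+4)},\qquad\eta=\varepsilon/s,\qquad\kappa=s^k=\eta^4\Lambda .$$
The logarithms of $s,\eta,\varepsilon$ are comparable, $\eta^2\le\sqrt\kappa\le s$, and $\eta^{m-2}=o(\kappa)$. In (i) and (ii) we have $\kappa=s^2$, while in (iii) we have $\sigma=0$ and $\gamma_1=0$. So in all cases, for $|x|\le Cs$,
$$\sigma=O(\kappa),\qquad s\gamma_1=O(\sqrt\kappa),\qquad s(DH-\gamma_1)=O(\kappa),\qquad s(D\sigma+K\bar x)=o(\kappa).\tag{4}$$

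Set $\beta=\gamma_1/(2n)$ and $Y(x)=x+\beta x^2$. Parametrize the positions $q=(q_1,\dots,q_S)$ by
$$q_j=\frac{\zeta_j}{1-\beta\zeta_j},\qquad\zeta_j=se^{2\pi ij/S+\tau_j},\qquad\tau_j=\tau+\sqrt\kappa\,\xi_j,\qquad\sum\xi_j=0 .$$
Here $\tau=t+i\theta\in\mathbb C/2\pi i\mathbb Z$ and $\xi\in\mathbb C^S$. The pair $(\tau,\xi)$ ranges over an arbitrary fixed bounded open set, on which all estimates are uniform. The corresponding $q$ form an open subset of $\mathbb C^S$, and
$$\partial q_j/\partial\tau_j=Y(q_j),\qquad q_j=se^{\tau+2\pi ij/S}(1+O(\sqrt\kappa)).\tag{5}$$

Let $B_j=B(q_j,c_0s)$, with $c_0$ so small that the discs $3B_j$ are disjoint and avoid $0$. On $B_j$ we use the variable $z=(x-q_j)/\varepsilon$, so that $|z|<L:=c_0/\eta$. Fix a cutoff $\chi\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ on $B(0,\frac12)$. Put
$$\chi_j=\chi(z/L),\qquad\chi_\infty=1-\sum\chi_j,\qquad d=d_g(\cdot,p),\qquad\rho=s(s+d)^{-3}.$$

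### The modified functional

For $u-u_0\in W^{1,4}(M)$ and $\lambda_j\in\mathbb R^2$, let $\ell_j=\lambda_j\cdot(x-q_j)/\varepsilon$ and
$$J(u,\lambda,q)=\frac1{2\pi}\int_M\Big\{\frac{\sum_j\chi_jP(u+\ell_j)+\chi_\infty P(u)}{\varepsilon^2}-\frac12|\nabla(u-u_0)|^2-\frac{4\pi N}{|M|}(u-u_0)\Big\}dV .$$
Define the measures
$$\nu_j=\frac{\chi_jF(u+\ell_j)}{2\pi\varepsilon^2}dV,\qquad\nu_\infty=\frac{\chi_\infty F(u)}{2\pi\varepsilon^2}dV.\tag{6}$$
Write $\nu_{\rm in}=\sum_j\nu_j$, $\nu=\nu_{\rm in}+\nu_\infty$, $a_j=\nu_j(M)$, $a=\sum a_j$, and $G\nu=\int G(\cdot,y)\,d\nu(y)$. Then $(u,\lambda)$ is critical for $J(\cdot,\cdot,q)$ exactly when
$$u=u_0+2\pi G\nu+\text{const},\qquad\nu(M)=Sm,\qquad\int(x-q_j)\,d\nu_j=0.\tag{7}$$
If also $\lambda=0$, then $u$ solves (1).

The field acting on the $j$th core is
$$E_j=u_0+2\pi G\nu+\int\log|x-y|\,d\nu_j(y).$$
For any measures $\nu_l$ on $B_l$ and $\nu_\infty$ on $M$, the definition of $H$ gives
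$$E_j=2n\log|x|-\sum_{l\ne j}\int\log|x-y|\,d\nu_l(y)+H+T+\mathcal E,\tag{8}$$
where
$$T=2\pi\int[R(x,y)-R(x,0)]\,d\nu_{\rm in}(y),\qquad\mathcal E=2\pi G\nu_\infty+2\pi(a-Sm)R(x,0).$$
The function $T$ is harmonic on a fixed disc $B$ about $0$.

Suppose that $\nu_j=\frac1{2\pi}(F(U)+h_j)\,dz$ on $B_j$, with $\|h_j\|_{L^1}\le C\eta^2$. Then for every harmonic $\phi$ on $B$,
$$\Big|\int(\phi-\phi(0))\,d\nu_{\rm in}\Big|\le Cs\sqrt\kappa\,\sup_B|\phi|,\qquad\text{and}\qquad\sup_B|\nabla T|\le Cs\sqrt\kappa.\tag{9}$$
To see this, let $\sup|\phi|=1$. The $h_j$ contribute $O(s\eta^2)$. By the mean value property, the radial parts contribute a bounded multiple of $\sum_j(\phi(q_j)-\phi(0))$. By (5) this sum is $O(s\sqrt\kappa+s^S)$, and $s^S\le\kappa\le s\sqrt\kappa$. The bound on $T$ follows because $\nabla_xR(x,\cdot)$ is harmonic.

**Proposition 2.** *For small $\varepsilon$ there is a $C^1$ family $q\mapsto(u,\lambda)$ of solutions of (6)–(7). With $v_j(z)=(u+\ell_j)(q_j+\varepsilon z)$, it satisfies*
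$$|v_j-U|\le C\eta^2\langle z\rangle^2\ \ (|z|\le L),\qquad|\lambda_j|\le C\eta^2,\qquad a_j=m+o(\sqrt\kappa).\tag{10}$$
*On the support of $\chi_\infty$,*
$$u-u_0=m\log\varepsilon+2n\log s-Sm\log(s+d)+O(1),\qquad\varepsilon^{-2}e^u\le C\eta^{m-2}\rho.\tag{11}$$

*Proof.* **The system.** The unknown is $\mathbf h=((h_j,c_j,\lambda_j)_j,h_\infty)$, in the fixed Banach space $(\mathcal X\times\mathbb R\times\mathbb R^2)^S\times C(M)$. Define
$$\nu_j=\tfrac1{2\pi}(F(U)+h_j)1_{|z|<L}\,dz,\qquad\nu_\infty=\tfrac1{2\pi}\eta\rho h_\infty\,dV,$$
and form $\nu$, $a_j$ and $E_j$ from these measures. With a bar denoting the average over $j$, define
$$v_j=U+\mathcal Nh_j+c_j+\lambda_j\cdot z+E_j(q_j+\varepsilon z)-E_j(q_j),\tag{12}$$
$$C_j=c_*+c_j+a_j\log\varepsilon-E_j(q_j),\qquad u=u_0+2\pi G\nu+\bar C .$$
All these quantities are affine in $\mathbf h$. Let $\mathcal T(\mathbf h)=0$ be the system
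$$F(U)+h_j-\chi_je^\sigma F(v_j)=0,\tag{13a}$$
$$\frac{C_j-\bar C}{\log\eta}+\frac{\nu(M)}S-m=0,\tag{13b}$$
$$\int zh_j\,dz=0,\tag{13c}$$
$$h_\infty-\frac{\chi_\infty F(u)}{\varepsilon^2\eta\rho}=0.\tag{13d}$$
At a solution, (13a) shows that $F(U)+h_j$ is supported in $|z|<L$. Therefore $v_j=u_0+2\pi G\nu+C_j+\ell_j$. Summing (13b) gives $\nu(M)=Sm$, and then $C_j=\bar C$. Thus $v_j=u+\ell_j$, and (6)–(7) hold.

We claim that
$$\|\mathcal T(0)\|\le C\eta^2,\qquad\sup_{\|\mathbf h\|\le\eta}\big\|\mathcal T'(\mathbf h)-\mathcal A^{\oplus S}\oplus\mathrm{Id}\big\|\to0.\tag{14}$$

**The field $E_j$.** A dot denotes the derivative in $\mathbf h$ along a unit vector. Put $e_j=E_j(q_j)+(\nu(M)-a_j-2n)\log s$. The discs $B_l$ are at mutual distance comparable to $s$. Also, for $x\in B_j$,
$$\int_M\rho(y)\Big(\frac s{d_g(x,y)}+\Big|\log\frac{d_g(x,y)}s\Big|\Big)dV(y)\le C.$$
Hence $|\dot e_j|\le C$, and $|\nabla\dot E_j|\le C/s$ on $B_j$.

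At $\mathbf h=0$ the $\nu_l$ are radial, so in (8) they act as equal point masses $m+O(\eta^{m-2})$. For an exact regular polygon centred at $0$, the function $2n\log|x|-m\sum_{l\ne j}\log|x-q_l|$ has a value at $q_j$ that is independent of $j$. Its gradient there vanishes, because $\sum_{l\ne j}q_j/(q_j-q_l)=(S-1)/2$. So (4), (5), (8) and (9) give, at $\mathbf h=0$,
$$e_j=O(1),\qquad e_j-\bar e=O(\sqrt\kappa),\qquad s\nabla E_j(q_j)=O(\sqrt\kappa)=O(\eta),\qquad s^2\nabla^2E_j=O(1)\ \text{ on }B_j.$$
Consequently, for general $\mathbf h$,
$$|v_j-U|\le C(\eta^2\langle z\rangle^2+\|\mathbf h\|\langle z\rangle)\qquad(|z|\le L).\tag{15}$$

**Proof of (14).** Let $\|\mathbf h\|\le\eta$. Equation (13c) is exactly the third component of $\mathcal A$. We check the other three.

*Equation (13a).* Note that $\eta\langle z\rangle\ge c$ wherever $\chi_j\ne1$. By (15), the left side is $O(\eta^2\langle z\rangle^{2-m})$ at $\mathbf h=0$. Moreover
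$$\chi_je^\sigma F'(v_j)-F'(U)=O(\eta\langle z\rangle^{1-m}),\qquad\dot v_j=\mathcal N\dot h_j+\dot c_j+\dot\lambda_j\cdot z+O(\eta|z|).$$
So the derivative differs from the first component of $\mathcal A$ by $O(\eta\langle z\rangle^{2-m})$. This is $O(\eta)$ in $\mathcal X$, since $m\ge6$.

*Equation (13b).* We have $C_j=a_j\log\eta+(\nu(M)-2n)\log s+c_*+c_j-e_j$. So the left side equals
$$a_j-m+\frac{\nu_\infty(M)}S+\frac{(c_j-\bar c)-(e_j-\bar e)}{\log\eta}.\tag{16}$$
At $\mathbf h=0$ this is $O(\eta^{m-2}+\sqrt\kappa/|\log\eta|)=O(\eta^2)$. Its derivative is $\frac1{2\pi}\int\dot h_j+o(1)$.

*Equation (13d).* Since $a_j=m+O(\eta)$ and $Sm=m+4n$, we have $\bar C=m\log\varepsilon+2n\log s+O(1)$. On the support of $\chi_\infty$ we have $2\pi G\nu=-Sm\log(s+d)+O(1)$. Together with $u_0\le2n\log(s+d)+C$, this gives $e^u\le C\eta^m(s/(s+d))^{m+2n}$, and (11) follows. Also $\dot u=O(|\log\varepsilon|)$. So the nonlinear term in (13d) and its derivative are $O(\eta^{m-3}|\log\varepsilon|)=O(\eta^2)$. This proves (14).

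**Conclusion.** By (14) and Lemma 1(c), the map $\mathbf h\mapsto\mathbf h-(\mathcal A^{\oplus S}\oplus\mathrm{Id})^{-1}\mathcal T(\mathbf h)$ is a contraction of the ball $\|\mathbf h\|\le\eta$. Its fixed point has norm $O(\eta^2)$. Now (10) follows from (15), (16) and (11).

For fixed $\varepsilon$, both $\mathcal T$ and $u-u_0\in W^{1,4}$ are $C^1$ in $(\mathbf h,q)$. Indeed, translation is a $C^1$ map $L^4\times\mathbb R^2\to W^{-1,4}$, and $G$ maps $W^{-1,4}$ to $W^{1,4}\subset C(M)$ and $C(M)$ to $C^{1,1/2}$. The implicit function theorem gives the $C^1$ dependence on $q$. ∎

By (11), the solution also satisfies
$$a=Sm+o(\kappa),\qquad s|\nabla\mathcal E|\le C\eta^{m-2}=o(\kappa).\tag{17}$$

## 4. The reduced gradient

Let $\Phi(q)=J(u(q),\lambda(q),q)$, and put
$$X_j=D(E_j-\mathcal E)=\frac{2n}x-\sum_{l\ne j}\int\frac{d\nu_l(y)}{x-y}+DH+DT .$$
This function is holomorphic and $O(1/s)$ on $2B_j$.

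**Lemma 3.** *At a critical point of $\Phi$ we have $\lambda=0$. For every $q$,*
$$D_{q_j}\Phi=\int X_j\,d\nu_j-\frac{m^2K}4\bar q_j+o(\kappa/s).\tag{18}$$

*Proof.* Since $(u,\lambda)$ is critical for $J$, only the explicit dependence of $\chi_j$, $\chi_\infty$ and $\ell_j$ on $q_j$ is differentiated. Thus
$$\nabla_{q_j}\Phi=-\frac{a_j\lambda_j}\varepsilon-\frac1{2\pi\varepsilon^2}\int[P(u+\ell_j)-P(u)]\nabla\chi_j\,dV .$$
By (11) and $|\ell_j|\le L|\lambda_j|\le C\eta$, the last term is $O(\eta^{m-2}|\lambda_j|/\varepsilon)$. This proves the first claim.

Alternatively, use
$$D_{q_j}[\chi_jP(u+\ell_j)]=-D_x[\chi_jP(u+\ell_j)]+\chi_jF(u+\ell_j)Du$$
and integrate by parts. This gives
$$D_{q_j}\Phi=\int Du\,d\nu_j+\frac1{2\pi\varepsilon^2}\int\big[\chi_jP(u+\ell_j)D\sigma+P(u)D\chi_j\big]dV .$$
By antisymmetry, $\iint(x-y)^{-1}d\nu_j\,d\nu_j=0$. So $Du$ can be replaced by $DE_j$, and then by $X_j$ using (17). The term with $D\sigma$ is $-\frac14m^2K\bar q_j+o(\kappa/s)$, by (2), (4) and (10). The last term is $O(\eta^{m-2}/s)$, by (11). ∎

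By Lemma 1(b), the limit $b=\lim_{\varepsilon\to0}I(L)/(4\Lambda)$ exists, is positive, and does not depend on $c_0$.

**Lemma 4.** *If $\phi$ is holomorphic and $O(1)$ on $2B_j$, then*
$$\int\phi\,d\nu_j=a_j\phi(q_j)+\tfrac12b\kappa s^4\phi''(q_j)\overline{X_j'(q_j)}+o(\kappa)=a_j\phi(q_j)+O(\kappa).$$

*Proof.* By (10) and (13a), on $|z|\le L$,
$$h_j=O(\eta^2\langle z\rangle^{2-m}),\qquad h_j-F'(U)(v_j-U)=O(\eta^4\langle z\rangle^{4-m}+\kappa\langle z\rangle^{-m}).\tag{19}$$
Expand $\phi$ to second order at $q_j$. The linear term integrates to zero by (7). The remainder is holomorphic and $O(\eta^3|z|^3)$, so it integrates to zero against the radial function $F(U)$. Against $h_j$ it gives $O(\eta^5\int_0^L\langle r\rangle^{6-m}dr)=o(\kappa)$. It remains to compute $Q_j=\int(x-q_j)^2d\nu_j$.

Let $V=v_j-U-\mathcal E(q_j+\varepsilon z)+\mathcal E(q_j)$. By (12), $V-\mathcal Nh_j$ is harmonic, with quadratic part $\operatorname{Re}(\frac12\varepsilon^2X_j'(q_j)z^2)$. For $|z|\ge L$ the function $h_j=-F(U)$ is radial. Expanding the logarithmic kernel therefore gives, near $r=L$,
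$$y(r):=\frac1\pi\int_0^{2\pi}V(re^{i\vartheta})e^{2i\vartheta}d\vartheta=\tfrac12\varepsilon^2\overline{X_j'(q_j)}\,r^2+\tfrac12\varepsilon^{-2}Q_j\,r^{-2}.$$
By (17), $\Delta V+F'(U)V$ obeys the second bound in (19). Green's identity with $\Psi e^{2i\vartheta}$ yields
$$r(\Psi y'-\Psi'y)\big|_{r=L}=O\Big(\kappa+\eta^4\int_0^L\langle r\rangle^{7-m}dr\Big)=o(\eta^2\Lambda).$$
With $r^2$ in place of $y$, this Wronskian equals $I(L)$. With $r^{-2}$ in place of $y$, it equals $-4+o(1)$. Hence
$$Q_j=b\Lambda\varepsilon^4\,\overline{X_j'(q_j)}+o(\varepsilon^2\eta^2\Lambda)=b\kappa s^4\,\overline{X_j'(q_j)}+o(\kappa s^2).\qquad∎$$

**Proposition 5.** *Let $\omega_{jl}=\sin^{-2}(\pi(j-l)/S)$ and $\Sigma=\frac m4\sum_{l\ne j}\omega_{jl}>0$, which is independent of $j$. In the variables $(\tau,\xi)$ we have $\kappa^{-1}\nabla\Phi\to\nabla\Phi_0$ uniformly, where*
$$\Phi_0=SmA(\theta)e^{kt}+\frac{Sb\Sigma^2}4e^{-4t}-\frac{m^2}8\operatorname{Re}\sum_{j<l}\omega_{jl}(\xi_j-\xi_l)^2 .$$

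*Proof.* Recall that $k=2$ whenever $K\ne0$. By (5) and (18),
$$D_{\tau_j}\Phi=Y(q_j)\int X_j\,d\nu_j-\frac{m^2K}4\kappa e^{2t}+o(\kappa).\tag{20}$$

**The $\xi$ derivatives.** Lemma 4, (4), (9) and $a_l=m+o(\sqrt\kappa)$ give
$$\frac1mD_{\tau_j}\Phi=2n(1+\beta q_j)-m\sum_{l\ne j}\frac{Y(q_j)}{q_j-q_l}+\gamma_1q_j+o(\sqrt\kappa).$$
Now $\dfrac{Y(q_j)}{q_j-q_l}=\dfrac{\zeta_j}{\zeta_j-\zeta_l}+\beta q_j$. The terms linear in $q_j$ cancel, since $2n\beta-4n\beta+\gamma_1=0$. What remains is
$$-\frac m2\sum_{l\ne j}\coth\Big(\frac{\pi i(j-l)}S+\frac{\sqrt\kappa}2(\xi_j-\xi_l)\Big)=-\frac m4\sqrt\kappa\sum_{l\ne j}\omega_{jl}(\xi_j-\xi_l)+O(\kappa).$$
As $\tau_j=\tau+\sqrt\kappa\,\xi_j$, this proves the claim for the $\xi$ derivatives.

**The $\tau$ derivative.** Sum (20) over $j$, writing $Y(q_j)=Y(x)-(Y(x)-Y(q_j))$ under the integral.

For the part with $Y(x)$, symmetrize the double integrals using $\frac{Y(x)-Y(y)}{x-y}=1+\beta(x+y)$. Since $\int x\,d\nu_j=a_jq_j$, we obtain the exact identity
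$$\sum_j\int YX_j\,d\nu_j=\Big(2na-\sum_{j<l}a_ja_l\Big)+\beta\sum_ja_jq_j(2n-a+a_j)+\int Y(DH+DT)\,d\nu_{\rm in}.$$
Its terms are evaluated as follows.

* The first term equals $a\big(2n-\frac{S-1}{2S}a\big)+\frac12\sum(a_j-a/S)^2$. This is $o(\kappa)$ by (10) and (17).
* The second term is $-\gamma_1\int x\,d\nu_{\rm in}+o(\kappa)$, by (4) and (10).
* The function $Y\,DT$ is holomorphic and $O(s\sqrt\kappa)$ on $B$, and it vanishes at $0$. By (9) its integral is $O(s^2\kappa)$.
* The function $Y\,DH-\gamma_1x$ equals $2(\gamma_2+\gamma_1^2/(4n))x^2+O(|x|^3)$ in (i) and (ii), and $S\gamma_Sx^S+O(|x|^{S+1})$ in (iii). In (i) we have $\sum q_j^2=o(\kappa)$. So in each case its integral is $Smk\gamma\kappa e^{k\tau}+o(\kappa)$.

For the other part, Lemma 4 gives
$$\int(Y-Y(q_j))X_j\,d\nu_j=b\kappa s^4|X_j'(q_j)|^2+o(\kappa).$$
Moreover, by (5),
$$q_j^2X_j'(q_j)=-2n+m\sum_{l\ne j}\frac{q_j^2}{(q_j-q_l)^2}+o(1)=m\sum_{l\ne j}\frac{q_jq_l}{(q_j-q_l)^2}+o(1)=-\Sigma+o(1).$$
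Altogether,
$$\kappa^{-1}D_\tau\Phi\to Smk\gamma e^{k\tau}-\tfrac14Sm^2Ke^{2t}-Sb\Sigma^2e^{-4t}=D_\tau\Phi_0.\qquad∎$$

## 5. Proof of Theorem A

We use Ważewski's retraction argument. If $\gamma=0$, let $\Theta$ be the whole circle. Otherwise let $\Theta$ be a short closed arc centred at a maximum point of $A$. By (3), $A>0$ on $\Theta$. So there are $t_-<t_+$ with $\pm\partial_t\Phi_0>0$ at $t=t_\pm$, for all $\theta\in\Theta$. Write
$$Z=\{t\in[t_-,t_+],\ \theta\in\Theta,\ |\operatorname{Re}\xi|\le1,\ |\operatorname{Im}\xi|\le1\}=Z_-\times Z_+ .$$
Here $Z_-$ carries the variable $\operatorname{Re}\xi$, and also $\theta$ if $\gamma\ne0$. It is a convex body. We carry out §§3–4 on a neighbourhood of $Z$.

The field $-\nabla\Phi_0$ points strictly outward across each face of $\partial Z_-\times Z_+$, and strictly inward across each face of $Z_-\times\partial Z_+$. By Proposition 5, so does $-\nabla\Phi$ for small $\varepsilon$.

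Suppose $\Phi$ has no critical point in $Z$. A smooth field close to $-\nabla\Phi$ has the same boundary behaviour and decreases $\Phi$ at a uniform rate. Every orbit therefore leaves $Z$, necessarily through $\partial Z_-\times Z_+$. By transversality the exit point depends continuously on the initial point. Restricting the exit map to a slice $Z_-\times\{\text{point}\}$ and projecting to $Z_-$ gives a retraction of $Z_-$ onto its boundary. This is impossible.

So $\Phi$ has a critical point, and by Lemma 3 the corresponding $u=u_\varepsilon$ solves (1). By (10), (11) and elliptic regularity:

* $u_\varepsilon(q_j+\varepsilon z)\to U(z)$ in $C^2_{\rm loc}$ for each $j$, and $\sup_Mu_\varepsilon\to U(0)\in(-\infty,0)$;
* $w_\varepsilon\to-\infty$ locally uniformly away from $p$;
* $\varepsilon^{-2}F(u_\varepsilon)dV=2\pi\nu\rightharpoonup4\pi N\delta_p$.

Finally, any point is at distance at least $cs$ from some $q_j$, and
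$$w_\varepsilon(q_j)+2(n+1)\log s=2\log(s/\varepsilon)+O(1)\to\infty.$$
So the blow-up is non-simple. ∎

## 6. Proof of Theorem B

The notation of §§3–5 is now released. We pass to subsequences freely.

Let $f$ be the density of $\mu=\mu_\varepsilon$ in the chart, and let $\varpi=P(u)\,dV/(2\pi\varepsilon^2)$. Since $u\le-c<0$, we have $\mu\le\varpi\le C\mu$ and $f\asymp\varepsilon^{-2}e^u\asymp|x|^{2n}e^{w_\varepsilon}$. Fix $r_0$ so that $\overline{B(0,4r_0)}$ contains no other vortex or blow-up point. Green's formula gives
$$Du(x)=\frac{2n}x-\int_{B(0,4r_0)}\frac{d\mu(y)}{x-y}+O(1)\qquad(|x|\le3r_0).\tag{21}$$

We use two kinds of centre $x_*$:

* $x_*=0$, with $n'=n$ and radii $r\le2r_0$;
* $0\ne x_*\to0$, with $n'=0$ and radii $r\le|x_*|/2$.

Put $\mu(r)=\mu(B(x_*,r))$ and $Q(r)=r^2\max_{|x-x_*|=r}f$. Let $\bar u(r)$ be the mean of $u$ on the circle $|x-x_*|=r$. Then
$$r\bar u'(r)=2n'-\mu(r).\tag{22}$$

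**Lemma 6.** *Suppose $r\to0$ and $Q(r)\to\infty$, with $r=o(|x_*|)$ if $x_*\neq0$. In the variable $y=(x-x_*)/r$,*
$$\mu\to\sum_{j=1}^Sb_j\delta_{q_j},\qquad\varpi\to\sum_{j=1}^S\tfrac14b_j^2\delta_{q_j},\qquad\frac{2n'}{q_j}=\sum_{l\ne j}\frac{b_l}{q_j-q_l},$$
*where $S\ge1$, $b_j\ge4$ and every $q_j\ne0$. Also $r^2f\to0$ locally uniformly away from $0$ and the $q_j$.*

*Proof.* Apply Brezis–Merle to $u+2\log(r/\varepsilon)$ on annuli exhausting $\mathbb C\setminus\{0\}$. This gives the last claim, and finite limits $\mu\to b_0\delta_0+\sum b_j\delta_{q_j}$ and $\varpi\to\varpi_0\delta_0+\sum\varpi_j\delta_{q_j}$, with $b_j>0$ for $j\geq1$.

Let $\phi\in C_c^\infty(\mathbb C)$ be holomorphic near $0$ and near each $q_j$, with $\phi(0)=0$. Insert (21) in $\int D(\phi e^\sigma P(u))\,dy=0$ and symmetrize:
$$\int D\phi\,d\varpi+2n'\int\frac\phi y\,d\mu-\frac12\iint\frac{\phi(y)-\phi(y')}{y-y'}\,d\mu\,d\mu=o(1).$$
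The last kernel is bounded, tends to zero at infinity, and is continuous at pairs of atoms. So we may pass to the limit.

Take $\phi$ supported near one point, and equal there to $y-q_j$ (near $q_j$), to $y$ (near $0$), or to $1$ (near $q_j$). We get, respectively,
$$4\varpi_j=b_j^2,\qquad4\varpi_0+4n'b_0=b_0^2,\qquad\frac{2n'-b_0}{q_j}=\sum_{l\ne j}\frac{b_l}{q_j-q_l},$$
where $j,l\ge1$. Since $\varpi\ge\mu$, we have $b_j\ge4$, and either $b_0=0$ or $b_0\ge4n'+4$. Multiplying the third relation by $b_jq_j$ and summing gives
$$(2n'-b_0)\sum b_j=\sum_{j<l}b_jb_l\ge0.\tag{23}$$
Hence $b_0=0$. ∎

**Lemma 7.** *Let $r_1=o(r_2)$, where $2r_2$ is an allowed radius, and let $\mu(r_1)\ge2n'+2+\alpha$ for a fixed $\alpha>0$. Suppose $Q(r)$ stays bounded whenever $r\in[r_1,2r_2]$ is comparable to $r_1$ or to $r_2$. Then $\mu(r_2)-\mu(r)\le C(r_1/r)^\alpha$ for $2r_1\le r\le r_2$.*

*Proof.* The function $Q$ is bounded on all of $[r_1,2r_2]$. Otherwise Lemma 6 applies at a radius with $r_1\ll r\ll r_2$, although the limit measure there has an atom at $0$.

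Splitting the integral in (21) at $|x-y|=r/2$ now gives $|\nabla u|\le C/r$ on the circle of radius $r\in[2r_1,r_2]$. So $Q(r)\asymp r^2\varepsilon^{-2}e^{\bar u(r)}$, and (22) gives $Q(r)\le C(r_1/r)^\alpha$. Integrate this against $dr/r$. ∎

**The cores.** Suppose $|x|^2f$ is bounded on $B(0,r_0)$. If $x_\varepsilon$ maximizes $w_\varepsilon$, then
$$|x-x_\varepsilon|^{2n+2}e^{w_\varepsilon(x)}\le C|x|^{2n+2}e^{w_\varepsilon(x)}+C|x_\varepsilon|^{2n+2}e^{w_\varepsilon(x_\varepsilon)}\le C,$$
so the blow-up is simple. In the non-simple case, therefore, Lemma 6 applies with $x_*=0$ at some radius $s\to0$. Fix any such $s$. The resulting atoms $q_j$ are the cores, as in [LZ].

By (23), $S\ge2$ and $\sum b_j=4n+\sum b_j^2/\sum b_j\ge4n+4$. Apply Lemma 7 with $r_1$ a large multiple of $s$ and $r_2=r_0$. It gives $M_p=\sum b_j$.

**Equal masses.** We compare heights, as in [CKL, LY, LZ], but only to leading order. Let $x_*=x_j$ maximize $u$ on $\overline{B(sq_j,3cs)}$, with $c$ small, and put $\rho_j=\varepsilon e^{-u(x_j)/2}$. Then $x_j/s\to q_j$, $\varepsilon\le\rho_j=o(s)$, and $f\le C\rho_j^{-2}$ on that disc. By (22), $\bar u(\rho_j)=u(x_j)+O(1)$.

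There are fixed $\alpha>0$ and $T>1$ with $\mu(T\rho_j)\ge2+\alpha$. Indeed, if $\mu(T\rho_j)<2+\alpha$, then (22) and Jensen's inequality give $\mu(T\rho_j)\ge c'\int_1^Tt^{-1-\alpha}dt$, with $c'$ independent of $\alpha$ and $T$. This is absurd for small $\alpha$ and large $T$.

So Lemma 7 applies with $r_1=T\rho_j$ and $r_2=cs$. Integrating (22) from $\rho_j$ to $cs$ yields
$$(b_j-2+o(1))\log(s/\rho_j)=2\log(\varepsilon/s)-\bar u(cs).\tag{24}$$
By (21), $s|\nabla u|$ is locally bounded in the variable $x/s$, away from $0$ and the $q_l$. So the right side of (24) is independent of $j$ up to $O(1)$.

The measure $\varpi-\mu=e^{2u}dV/(4\pi\varepsilon^2)$ has mass comparable to $e^{u(x_j)}$ on $B(x_j,cs)$. (For the lower bound, use Jensen's inequality on $B(x_j,\rho_j)$.) This mass tends to $b_j^2/4-b_j$. Hence $b_j>4$ exactly when $u(x_j)$ stays bounded, that is, when the core is of CS type.

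In that case $\rho_j\le C\varepsilon\le C\rho_l$ for every $l$, and (24) gives $b_j\le b_l$. So any mass exceeding $4$ is the smallest mass. It follows that all $b_j$ equal one number $m\ge4$, and all cores have the same type.

**Conclusion.** Now (23) reads $m(S-1)=4n$, so $S-1\le n$. The number $2N-M_p$ is the sum of the other $M_q$, each of which is at least $4$.

For the polygon we use the polynomial argument of [LZ]. Let $\Pi(y)=\prod(y-q_j)$. The balance relations in Lemma 6 say that $y\Pi''-(S-1)\Pi'$ vanishes at every $q_j$. Its degree is less than $S$, so it is zero, and $\Pi=y^S-\text{const}$. ∎

## 7. Proof of Theorem C

We pass to the quotient sphere and use the classical perturbation method there (cf. [CY]). Branched covers are a familiar device in non-simple Liouville blow-up; see [DWZ] and [LZ, §7].

Let $\omega=1/\wp$, where $\wp$ is the Weierstrass function. This map has degree two and is branched exactly at the four vortices. It vanishes only at $0$, where $\omega\sim z^2$, and
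$$\omega'^2=4\omega-g_2\omega^3-g_3\omega^4 .$$
Fix $h\in C_c^\infty(\mathbb C;[-\frac12,\frac12])$ equal to $(\operatorname{Re}\omega)^2-2(\operatorname{Im}\omega)^2$ near $0$. Take the metric $g=(1+h\circ\omega)|dz|^2$.

Define a small $b_0$ by $b_0^3\sqrt\ell=\frac{16}3\varepsilon^2$, where $\ell=\log(1/b_0)$. Put $a=b_0\sqrt\ell\,\alpha$ and $b=b_0\beta$, with $(\alpha,\beta)$ in a compact subset of $(\mathbb C\setminus\{0\})\times(0,\infty)$. Let $y=(\omega-a)/b$ be a stereographic coordinate on the unit sphere. The round metric pulls back to $W|dz|^2$, where
$$W=\frac{4|\omega'|^2}{b^2(1+|y|^2)^2}=\frac{16\,(|a|+b\,\hat a\cdot y)}{b^2(1+|y|^2)^2}+o(1/b),\qquad\hat a=\frac a{|a|}.\tag{25}$$
Thus $W$ is a Lipschitz function on $S^2$. The error in (25) is uniform, being $O(|a|^{-1}+|a|^3b^{-2})$.

On the torus, $\Delta\log W+2W=4\pi\sum\delta$, summed over the vortices. Put $\tilde h(y)=h(a+by)$. Then $u=\log(2\varepsilon^2W)+\phi(y)$ solves (1) provided that
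$$(\Delta_{S^2}+2)\phi=-2(\tilde h-2\varepsilon^2W)-\mathcal R(\phi),\tag{26}$$
where
$$\mathcal R(\phi)=2(e^\phi-1-\phi)+2\tilde h(e^\phi-1)-4\varepsilon^2W\big((1+\tilde h)e^{2\phi}-1\big).$$

We have $\|\varepsilon^2W\|_\infty=O(b^2\ell)$. Also $\|\tilde h\|_{L^2(S^2)}=O(b)$, because $|\tilde h|\le C\min(1,|a|^2+b^2|y|^2)$. On a ball of radius $Cb$ in $H^2(S^2)\subset L^\infty$, the map $\mathcal R$ therefore has $L^2$ norm $O(b^2)$ and Lipschitz constant $O(b)$.

The kernel of $\Delta_{S^2}+2$ is spanned by the components of $X=2y/(1+|y|^2)$ and by $X_3=(|y|^2-1)/(|y|^2+1)$. By contraction, (26) has a solution modulo this kernel, orthogonal to it, of size $O(b)$ and continuous in $(\alpha,\beta)$. It solves (26) exactly when
$$\int_{S^2}(X,X_3)\big(\tilde h-2\varepsilon^2W+\tfrac12\mathcal R(\phi)\big)=0.\tag{27}$$

Everywhere, $\tilde h=h(a)+b\nabla h(a)\cdot y+O(b^2|y|^2)$. On circles $|y|=r<c/b$, the mean of $\tilde h$ is $h(a)-\frac12b^2r^2$. Hence
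$$\int X\tilde h=2\pi b\nabla h(a)+O(b^2),\qquad\int X_3\tilde h=-4\pi b^2\ell+O(b^2).$$
Under normalized area, $(1+|y|^2)^{-1}$ is uniformly distributed on $[0,1]$. So (25) gives
$$\int XW=\frac{16\pi}{3b}(\hat a+o(1)),\qquad\int X_3W=-\frac{32\pi|a|}{3b^2}(1+o(1)).$$
Divide the two parts of (27) by $2\pi bb_0\sqrt\ell$ and $4\pi b_0^2\ell$. They converge uniformly to
$$(2\alpha_1,-4\alpha_2)-\frac\alpha{|\alpha|\beta^2},\qquad\frac{|\alpha|}{\beta^2}-\beta^2 .$$
This map vanishes at $\beta=2^{-1/6}$, $\alpha=(\beta^4,0)$. Its Jacobian there splits into the entry $-6$ in the $\alpha_2$ direction and an $(\alpha_1,\beta)$ block with signs $\left(\begin{smallmatrix}+&+\\+&-\end{smallmatrix}\right)$. So it is invertible. By Brouwer degree, (27) has a solution for every small $\varepsilon$.

For this solution $\sup e^u=O(b^2\ell)\to0$, so the type is mean-field. Since $a,b\to0$, the measure $\varepsilon^{-2}F(u)\,dV=(2+o(1))(1+h\circ\omega)W\,dz$ converges to $16\pi\delta_0$. Away from $0$ we have $w_\varepsilon=2\log b+O(1)$.

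The two cores lie at the two points $z_\pm\sim\pm\sqrt a$ where $\omega=a$, and have width of order $b/\sqrt{|a|}=o(|z_\pm|)$. Finally,
$$w_\varepsilon(z_\pm)+4\log|z_+-z_-|=2\log(|a|/b)+O(1)\to\infty,$$
so the blow-up is non-simple. ∎
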